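# Exact bound states in the continuum with arbitrarily many open diffraction channels in double arrays of dielectric cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndangali and Shabanov constructed bound states in the continuum (BICs) for double arrays of dielectric cylinders in a point-scatterer approximation. They treated up to four open diffraction channels, and each further channel imposes another Diophantine constraint. We work with the exact Helmholtz equation. We prove that for every permittivity greater than 1 and every N, arbitrarily small deformations of thin circular cylinders give BICs with exactly N open channels, all of which take part in the trapping. For exactly circular cylinders we obtain BICs with N open channels for each N ≤ 7, at frequencies dense in the corresponding band.

## 1. Setting and results

Let D be a bounded domain in the (x,z)-plane, symmetric under x ↦ −x, with closure in |x| < 1/2. Let D* be its image under z ↦ −z. For h > sup_D |z|, the double array consists of the cross-sections

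$$D+(n,h),\qquad D^*+(n+a,-h),\qquad n\in\mathbb Z .$$

The permittivity ε(x,z) equals a constant ε > 1 on these sets and 1 elsewhere. We write 𝔻_R for the disc of radius R centred at 0. In TM polarization, Maxwell's equations at wavenumber k > 0 and Bloch parameter β ∈ [0,π] become

$$\Delta u+k^2\varepsilon(x,z)u=0,\qquad u(x+1,z)=e^{i\beta}u(x,z).\tag{1}$$

Put β_m = β + 2πm. Channel m is *open* if |β_m| < k, and then κ_m = (k² − β_m²)^{1/2}. It is *closed* if |β_m| > k, and then q_m = (β_m² − k²)^{1/2}.

Let I_N(β) = (k₋,k₊) be the band between consecutive thresholds in which exactly N ≥ 1 channels are open. It exists for all N if 0 < β < π, for odd N if β = 0, and for even N if β = π.

A *BIC with N open channels* is a nonzero solution u ∈ H²_loc of (1), with k ∈ I_N(β), that is square integrable on (0,1)×ℝ. An open channel is *active* if the corresponding Fourier coefficient of u does not vanish identically between the arrays. A channel that is decoupled by symmetry, or created by using a non-minimal period, is not active.

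### Previous results

- Marinica, Borisov and Shabanov [2] found BICs of double arrays numerically, with one open channel.
- Ndangali and Shabanov [1] replaced thin circular cylinders by point scatterers. In that model they obtained BICs for N = 1, for N = 2 at a dense set of β, and for N = 3, 4 with R and ε tuned. The model forces sin(2hκ_m) = 0 in every open channel. For larger N this is a Diophantine system, which they left unsolved. They did not prove that their states persist for (1).
- Bulgakov and Sadreev [3] computed BICs with up to three open channels for a single array of circular rods. Wang and Panoiu [4] computed BICs beyond the diffraction limit in photonic crystal slabs. Mai and Lu [5] studied numerically how total reflection produces Fabry–Perot BICs.
- For exact equations, symmetry-protected BICs are classical [6,7]. Chesnel and Pagneux [8] made the Fabry–Perot mechanism rigorous in a waveguide with one propagating mode. Nazarov [9] created an embedded eigenvalue near any given threshold of a quantum waveguide by deforming its wall. Recent robustness theorems [10] start from a given BIC.

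I know of no previous existence proof for (1) in a double array with several active channels of different κ_m.

### New results

Fix a shift a ∈ {0, 1/2}, with a = 0 if β = π, and a sign σ = ±1. Every BIC below decays exponentially in z and satisfies u(x,z) = σe^{iβa}u(x−a,−z).

The notation D_j → 𝔻_R means that the D_j are strictly convex, have real-analytic boundary, and converge smoothly to the disc.

**Theorem 1 (any number of channels).** Fix β ∈ [0,π] and any band I_N(β).

**(a) Prescribed material.** For every ε > 1 and every sufficiently small R, there are D_j → 𝔻_R and h_j → ∞ such that the array (D_j, h_j, ε) has a BIC with Bloch parameter β and N open channels.

**(b) Prescribed frequency.** There is R₀ > 0 such that the following holds for all but countably many k ∈ I_N(β) and every R < R₀. There are D_j → 𝔻_R, h_j → ∞ and a convergent sequence ε_j > 1 such that the array (D_j, h_j, ε_j) has a BIC at exactly (k,β).

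In both parts all N channels are active.

**Theorem 2 (circular cylinders).** Let D = 𝔻_R. In (a) and (b), fix any ε > 1 and a nondegenerate compact interval I ⊂ (0,π). In each part R₀ > 0 is sufficiently small.

**(a)** Fix R < R₀. For every β ∈ I there is a BIC with N = 1 for some h. For a dense set of β ∈ I there is a BIC with N = 2 for some h.

**(b)** BICs with N = 3 exist for a dense set of (β,R) ∈ I×(0,R₀). BICs with (N,β) = (4,π), and with (N,β) = (5,0), each exist for a dense set of R ∈ (0,R₀).

**(c)** Suppose N ≤ 4 and 0 < β < π, or (N,β) is one of (5,0), (6,π), (7,0). Then every triple (k,β,R) with k ∈ I_N(β) and R < R₀ is a limit of triples (k_j,β_j,R_j) that carry a BIC with N open channels, for suitable ε_j > 1 and h_j. For N ≥ 5 we have β_j = β. The same holds for every R < 1/2 when k is close enough to k₊.

All open channels are active, except channel 0 in case (5,0) of (b) and case (7,0) of (c).

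The proof reduces (1) exactly to a real eigenvalue problem together with one phase condition per channel. Kronecker's theorem solves the phase conditions approximately, and a degree argument corrects the error. The main work is to show that the available parameters move the phases independently.

The passage from total reflection to trapping is the idea of [2,5,8], and tuning a boundary is the idea of [9]. The one-sided Green function below is a periodic analogue of Faddeev's. Splitting off its rank-one threshold singularity is the standard weak-coupling device [11].

## 2. An exact reduction

Fix a band, and let 𝒪 be its set of open channels. Define

$$G(x,z)=\mathbf 1_{z<0}\sum_{m\in\mathcal O}e^{i\beta_mx}\frac{\sin\kappa_mz}{\kappa_m}+\sum_{m\notin\mathcal O}e^{i\beta_mx}\frac{e^{-q_m|z|}}{2q_m}.$$

The series converges in L²_loc, and

$$-(\Delta+k^2)G=\sum_n e^{in\beta}\delta(x-n)\delta(z).$$

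Write r = (x,z) and σ_m = σ(−1)^{2am}. Define compact operators on L²(D) by

$$Kf(r)=\int_DG(r-r')f(r')\,dr',$$

$$E_hf(r)=\sum_{m\notin\mathcal O}\frac{\sigma_m}{2q_m}\int_De^{i\beta_m(x-x')-q_m(z+z'+2h)}f(r')\,dr'.$$

Both commute with the conjugation $\mathcal Cf(x,z)=\overline{f(-x,z)}$. If 𝒞f = f, then $F_m(z)=\int f(x,z)e^{-i\beta_mx}dx$ is real, where f is extended by zero. For m ∈ 𝒪 put

$$c_m=\int F_m(z)e^{i\kappa_mz}\,dz,\qquad \varphi_m=\arg c_m \pmod \pi .$$

We work in one of three *sectors*. Each is a subspace of L²(D) invariant under K, E_h and 𝒞.

| Sector | β | Functions | Index set ℳ | Threshold function f₀ |
|---|---|---|---|---|
| general | 0 < β < π | all | 𝒪 | exp(iβ_m x), where β_m = ±k₊ |
| even | 0 or π | even in x | m ∈ 𝒪 with β_m ≥ 0 | √2 cos k₊x |
| odd | 0 | odd in x | m ∈ 𝒪 with β_m > 0 | √2 i sin k₊x |

Put M = |ℳ|, κ = (κ_m)_{m∈ℳ} and φ = (φ_m)_{m∈ℳ}. The numbers β_m², m ∈ ℳ, are distinct, and 𝒞f₀ = f₀.

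**Lemma 3.** Suppose f lies in the sector, 𝒞f = f, and (K+E_h)f = λf with λ > 0. Suppose that for all m ∈ ℳ we have c_m ≠ 0 and

$$h\kappa_m+\varphi_m\in\theta_m+\pi\mathbb Z,\qquad \theta_m=\tfrac\pi4(1+\sigma_m).\tag{2}$$

Then (1) has a BIC for ε = 1 + 1/(k²λ). All open channels are active, except channel 0 in the odd sector.

*Proof.* In the even and odd sectors, the channels with wavenumbers ±β_m have the same σ_m and the same c_m up to sign. In the odd sector c₀ = 0. Hence every open channel either satisfies (2) or has c_m = 0.

The integral formulas define v = λ⁻¹(K+E_h)f on a neighbourhood of the half-plane z ≥ −h. Since v = f on D, the function v solves (1) for the single array of cross-sections D+(n,0). Write v = Σ v_m(z)e^{iβ_m x}.

Above D, the open components vanish and the remaining series decays exponentially.

Below D, a closed component is a multiple of

$$e^{q_m(z+h)}+\sigma_me^{-q_m(z+h)}.$$

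Because F_m is real, an open component there equals

$$\frac1{\lambda\kappa_m}\int F_m(z')\sin\kappa_m(z-z')\,dz'=\pm\frac{|c_m|}{\lambda\kappa_m}\sin(\kappa_mz-\varphi_m).$$

By (2), every v_m therefore has parity σ_m about z = −h.

Set u(x,z) = v(x,z−h) for z ≥ 0, and u(x,z) = σe^{iβa}u(x−a,−z) for z < 0. The second formula says u_m(z) = σ_m u_m(−z), so the two pieces join smoothly. This is the required BIC. Channel m is active exactly when c_m ≠ 0. ∎

## 3. A branch of real eigenvalues

For R₁, R₂ > 0 and τ ∈ ℝ^M, let D(R₁,R₂,τ) be the image of the unit disc under

$$\Psi(X,Z)=\big(R_1Xe^{P_\tau(Z)},\,R_2Z\big),\qquad P_\tau(Z)=\sum_{j=1}^M\tau_jZ^{2j-1}.$$

We use only parameters for which the closure of D lies in |x| < 1/2. If (R₁,R₂,τ) → (R,R,0), then D → 𝔻_R in the sense of Section 1.

Write p = (k,β,R₁,R₂,τ), where β is a variable only in the general sector. We also use q = (k₊² − k²)^{1/2} in place of k. Put

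$$G_1=G-\frac1{2q}\sum_{|\beta_m|=k_+}e^{i\beta_mx}.$$

Let B be the operator with kernel G₁(r−r′), and write $\langle f,g\rangle=\int_Df\bar g$. In each sector,

$$K=\frac1{2q}\langle\,\cdot\,,f_0\rangle f_0+B .\tag{3}$$

Set ν = ‖f₀‖², so that ν ≤ 2|D|.

**Lemma 4.** After pull-back by Ψ, the operator B is real-analytic in (q,β,R₁,R₂,τ), including at q = 0. Moreover,

$$G_1(r)=-\frac1{2\pi}\log|r|+\gamma(q,\beta)+O(|r|)\qquad(r\to0),\tag{4}$$

with γ bounded. This holds uniformly over the closed band, and locally uniformly in β in the general sector.

*Proof.* The open terms of G are entire in κ_m². The threshold terms have q_m = q, and all other q_m stay away from zero. Hence qG extends holomorphically in (q,β), with values in L²_loc, near every point of the closed band.

The series for the Bessel function Y₀ gives a fundamental solution

$$\Gamma_k(r)=-\frac1{2\pi}J_0(k|r|)\log|r|+Q(k^2|r|^2),$$

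with Q entire. The function G̃ = q(G − Γ_k) solves the homogeneous Helmholtz equation in |x| < 1. If χ is a cutoff in this strip equal to 1 near r, then

$$\tilde G(r)=-\big(\Gamma_k*[\Delta,\chi]\tilde G\big)(r).$$

The source here is supported away from r, so G̃ is jointly analytic in (r,q,β). The same is then true of

$$G_1-\Gamma_k=(\tilde G-\tilde G|_{q=0})/q.$$

This proves (4).

After pull-back, the only singular factor in the kernel is

$$\log|\Psi(r)-\Psi(r')|=\log|r-r'|+\tfrac12\log\frac{|\Psi(r)-\Psi(r')|^2}{|r-r'|^2}.$$

The quotient is bounded above and away from zero, and it is analytic in the parameters with values in L^∞. Hence the kernel is analytic in Hilbert–Schmidt norm. ∎

Call an eigenvalue *dominant* if it is positive, algebraically simple, and larger than the modulus of every other spectral point. A dominant eigenvalue persists under small perturbations commuting with 𝒞, because the spectrum stays symmetric about the real axis.

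Let 𝒰 be the open set of p for which K has a dominant eigenvalue λ(p) in the sector. The normalized eigenfunction with 𝒞f = f is unique up to sign and locally analytic in p. Thus

$$\mathcal E(p)=1+\frac1{k^2\lambda(p)}$$

is analytic on 𝒰. So are |c_m|² and $|c_m|^2d\varphi_m=\operatorname{Im}(\bar c_m\,dc_m)$. On the open subset

$$\mathcal U'=\{p\in\mathcal U:\operatorname{Re}c_m\ne0\text{ for all }m\in\mathcal M\}$$

we use the analytic phases φ_m = arctan(Im c_m / Re c_m).

**Lemma 5 (discs).** There is R₀ > 0, locally uniform in β in the general sector, such that (k,β,R,R,0) ∈ 𝒰′ for all k ∈ I_N(β) and R < R₀. For R in any compact subset of (0,1/2), this point lies in 𝒰 when q is small enough.

*Proof.* The second claim follows from (3), since 2qK tends to a nonzero positive rank-one operator as q → 0.

For the first claim, rescale to the unit disc and put ℓ = (2π)⁻¹log(1/R). By (3) and (4),

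$$R^{-2}K=\mu\,\Pi_R+(\ell+\gamma)\langle\,\cdot\,,1\rangle1+\Lambda+O(R).$$

Here μ > 0, Π_R is the orthogonal projection onto the rescaled f₀, and Λ has kernel −(2π)⁻¹log|r−r′|.

In the general and even sectors, Π_R = Π + O(R), where Π projects onto the constants. After division by μ + πℓ, the operator tends to Π uniformly in k. So it has a dominant eigenvalue whose eigenfunction tends to a real constant. Hence Re c_m ≠ 0 for small R.

In the odd sector the constant kernel vanishes, and Π_R = Π + O(R), where Π now projects onto X. After division by 1 + μ, the operator is

$$\vartheta\Pi+(1-\vartheta)\Lambda+O(R),\qquad \vartheta=\mu/(1+\mu)\in[0,1].$$

Identify odd functions with functions on the half-disc X > 0. Both Π and Λ then have strictly positive symmetric kernels. For Λ the kernel is (2π)⁻¹log(|r−r″|/|r−r′|), where r″ is the mirror image of r′.

By the Perron–Frobenius–Jentzsch theorem, each ϑΠ + (1−ϑ)Λ has a dominant eigenvalue with an eigenfunction positive on the half-disc. Compactness of [0,1] gives a uniform spectral gap. It also gives a uniform positive lower bound for the pairing of the normalized eigenfunction with X.

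So K has a dominant eigenvalue for small R. Its 𝒞-fixed eigenfunction f, normalized on the unit disc, is close to ±i times the positive one. Then

$$c_m=-i\beta_mR^3\int_{\mathbb D_1} fX+O(R^4)$$

has nonzero real part for m ∈ ℳ. ∎

**Lemma 6 (prescribed ε).** Fix ε > 1. For domains D(R₁,R₂,τ) ⊂ [−1/4,1/4]×[−1,1] of sufficiently small area, there is an analytic function k = k_ε(β,R₁,R₂,τ) on whose graph

$$p\in\mathcal U,\qquad \mathcal E=\varepsilon,\qquad \partial_k\mathcal E\neq0 .$$

As |D| → 0, with a suitable real normalization of f,

$$q=\tfrac12k_+^2(\varepsilon-1)\,\nu\,(1+o(1)),\qquad \|f-f_0\|=o(\|f_0\|).\tag{5}$$

These statements are uniform in the shape, and locally uniform in β in the general sector.

*Proof.* The functions G₁ and ∂_qG₁ are bounded in L²_loc. The Hilbert–Schmidt bound gives ‖B‖ + ‖∂_qB‖ ≤ C|D|^{1/2}.

Put ρ₀ = 1/(k₊²(ε−1)), and write q = ν/(2ρ) with ρ ∈ [ρ₀/2, 2ρ₀]. By (3), K = ρΠ + B, where Π is the orthogonal projection onto f₀. As |D| → 0, B tends to zero in C¹ as a function of ρ.

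Hence K has a dominant eigenvalue, its eigenprojection is Π + o(1), and k²λ = k₊²ρ + o(1) in C¹. The equation k²λ = 1/(ε−1) therefore has exactly one root in the interval. This root is simple and equals ρ₀ + o(1). The implicit function theorem gives analyticity, and (5) follows. ∎

## 4. Matching all phases exactly

**Proposition 7.** Let y = (s,t) ↦ p(y) ∈ 𝒰 be a C¹ family near y₀ = (s₀,t₀), in which (k,β) depends only on s. Either group of variables may be absent. Assume that at y₀:

1. c_m ≠ 0 for all m ∈ ℳ;
2. the numbers κ_m, m ∈ ℳ, are linearly independent over ℚ;
3. the vectors κ, ∂κ/∂s_i and ∂φ/∂t_j span ℝ^M.

Then there are y_j → y₀, h_j → ∞ and ε_j → ℰ(p(y₀)) such that (p(y_j), h_j, ε_j) carries a BIC as in Lemma 3.

Suppose in addition that ℰ(p(y)) ≡ ε and ∂_kℰ(p(y₀)) ≠ 0. Then one can take ε_j = ε, after changing only the k-coordinate of p(y_j), by an amount tending to zero.

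*Proof.* Near p(y₀), the operator E_h and its first derivatives in p are O(e^{−ch}) for some c > 0. So for large h, K + E_h has a dominant eigenvalue. The resulting permittivity ℰ^h(p) and phases φ^h(p) are continuous in (p,h). With continuous local choices of phase, they differ from ℰ and φ by O(e^{−ch}) in C¹.

For the first assertion put p^h(y) = p(y). For the second, obtain p^h(y) from p(y) by solving ℰ^h = ε for k. In both cases p^h(y) is continuous in (y,h) and equals p(y) + O(e^{−ch}).

By Lemma 3, it suffices to solve

$$\Theta(y,h):=h\,\kappa(p^h(y))+\varphi^h(p^h(y))-\theta\in\pi\mathbb Z^M .$$

As h → ∞, uniformly near y₀,

$$\Theta(y,h)=h\kappa(s)+\varphi(s,t)-\theta+o(1).$$

By hypothesis 2 and Kronecker's theorem, there are H_j → ∞ and n_j ∈ ℤ^M with

$$H_j\kappa(s_0)+\varphi(y_0)-\theta-\pi n_j\to0 .$$

Define

$$\Theta_j(\eta,\xi,\zeta)=\Theta\big((s_0+\xi/H_j,\;t_0+\zeta),\;H_j+\eta\big)-\pi n_j .$$

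Near the origin these continuous maps converge uniformly to

$$\Theta_\infty(\eta,\xi,\zeta)=\eta\,\kappa(s_0)+d\kappa(s_0)\xi+\varphi(s_0,t_0+\zeta)-\varphi(s_0,t_0).$$

By hypothesis 3, the restriction of Θ_∞ to some M-dimensional subspace is a local diffeomorphism sending 0 to 0. It has degree ±1 on every small ball about 0 in that subspace. Hence Θ_j has a zero in that ball for all large j. Letting the ball shrink finishes the proof. ∎

Call k *exceptional* if hypothesis 2 fails at (k,β).

**Lemma 8.** For fixed β, only countably many k are exceptional.

*Proof.* The functions (k² − β_m²)^{1/2}, m ∈ ℳ, are linearly independent. To see this, continue a putative relation in the variable k² down to the largest β_m² that occurs in it. The derivative of exactly one term is unbounded there, which is a contradiction. So each nontrivial integer relation holds only on a discrete set of k. ∎

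A limit of points that are approximated by BIC parameters with h_j → ∞ is again such a point, by a diagonal argument. It therefore suffices below to verify the hypotheses of Proposition 7 on dense sets.

## 5. Proof of Theorem 1

Use the general sector if 0 < β < π, and the even sector otherwise. We show that the phases are independent for needle-shaped ellipses, and then carry this to nearly circular shapes by analyticity.

### Part (a)

Fix ε. For small δ, Lemma 6 applies on the connected set

$$\mathcal Q=\{0<R_1<\delta,\quad 0<R_2<1/k_+,\quad |\tau|<1\}.$$

Take k = k_ε on 𝒬. By (5), uniformly as R₁ → 0,

$$c_m=f_0(0)\int_De^{i\kappa_mz}\,dr+o(|D|).\tag{6}$$

Since |κ_m z| < 1 on D, we have Re c_m > 0 throughout 𝒬 if δ is small. Therefore

$$\mathcal J=\det\frac{\partial(q,\varphi)}{\partial(R_1,\tau)}$$

is an analytic function on 𝒬.

**Claim.** 𝒥 is not identically zero.

Put ω_τ(Z) = (1−Z²)^{1/2}e^{P_τ(Z)} and κ_m⁰ = (k₊² − β_m²)^{1/2}. Then |D| = 2R₁R₂∫ω_τ. Fix R₂ = b, set R₁ = dα, and let d → 0. By (5) and (6), the map (α,τ) ↦ (q/d, φ) converges uniformly near (1,0) to

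$$(\alpha,\tau)\longmapsto\Big(C\alpha\int_{-1}^1\omega_\tau\,dZ,\ \ \Big(\arg\int_{-1}^1\omega_\tau e^{i\kappa_m^0bZ}dZ\Big)_{m\in\mathcal M}\Big),\tag{7}$$

where C > 0. The last M components do not depend on α. Their τ_j-derivatives at τ = 0 are

$$\frac{\int\omega_0Z^{2j-1}\sin(\kappa_m^0bZ)\,dZ}{\int\omega_0\cos(\kappa_m^0bZ)\,dZ}.$$

The denominators are positive. Expand the sine and apply the Cauchy–Binet formula. The determinant of the numerators is

$$b^{M^2}\prod_{i=1}^M\frac{(-1)^{i-1}}{(2i-1)!}\cdot\det\big[(\kappa_m^0)^{2i-1}\big]_{m,i}\cdot\det\Big[\int\omega_0Z^{2i+2j-2}dZ\Big]_{i,j}+O(b^{M^2+2}).$$

The first determinant is nonzero by Vandermonde's formula, because the κ_m⁰ are positive and distinct. The second is the Gram determinant of Z, Z³, …, Z^{2M−1}, so it is positive.

Thus (7) is a local diffeomorphism at (1,0) for small b. By stability of degree, the image of (α,τ) ↦ (q/d, φ) contains an open set when d is small. By Sard's theorem its Jacobian is nonzero somewhere. This proves the claim.

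By analyticity, 𝒥 ≠ 0 on a dense open subset of 𝒬. Near a point of this subset, hold R₂ fixed and use (s,t) = (k,φ) as local coordinates. By Lemma 8, an arbitrarily small move makes k non-exceptional.

Hypotheses 1 and 2 of Proposition 7 now hold. Hypothesis 3 holds because ∂φ/∂t is the identity. Lemma 6 supplies the additional hypotheses for fixed ε. Since (R,R,0) ∈ 𝒬 for all small R, part (a) follows.

### Part (b)

Keep β fixed and let k be a free variable again. By Lemma 5, the connected set

$$\{(k,\beta,R,R,0):k\in I_N(\beta),\ 0<R<R_0\}$$

lies in one component 𝒲 of 𝒰′ at this β. On 𝒲, let ℱ be the sum of the squares of the M×M minors of ∂φ/∂(R₁,R₂,τ), with derivatives taken at fixed k.

Part (a), for any one value of ε, provides points of 𝒲 at which 𝒥 ≠ 0. At such a point φ has rank M along the level set of k. Hence the analytic function ℱ is not identically zero on 𝒲.

Cover 𝒲 by countably many open boxes I′×Q′ ⊂ 𝒲, where I′ is an interval of k. In each box choose y ∈ Q′ with ℱ(·,y) ≢ 0. If ℱ(k,·) vanishes on an open subset of Q′, then it vanishes on all of Q′, so k is one of the isolated zeros of ℱ(·,y).

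Consequently, for all but countably many k, we have ℱ ≠ 0 on a dense subset of the slice of 𝒲 at that k. Discard also the exceptional k. Now apply Proposition 7 with no s-variable and t = (R₁,R₂,τ). This proves (b), with ε_j → ℰ(k,β,R,R,0). ∎

## 6. Proof of Theorem 2

Now D = 𝔻_R. Lemma 5 gives hypothesis 1 of Proposition 7 for small R.

### Parts (a) and (b)

Take k = k_ε(β,R) from Lemma 6, and use the fixed-ε form of Proposition 7. For N = 1, hypotheses 2 and 3 are trivial, and no variables are needed.

For N = 2, the open channels are 0 and −1, and k₊ = 2π + β. As R → 0,

$$\frac{\kappa_0^2}{\kappa_{-1}^2}\longrightarrow\frac{\pi+\beta}{2\beta}$$

uniformly on I. So for each small R, the ratio κ₀/κ₋₁ is a nonconstant analytic function of β. On a dense set of β it is irrational and has nonzero derivative. These two properties are hypotheses 2 and 3 with s = β. This proves (a).

For (b) and (c) we use the identities

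$$\kappa_m\cdot\kappa_m=k^2-\beta_m^2,\qquad \kappa_m\,\partial_k\kappa_m=k,\qquad \kappa_m\,\partial_\beta\kappa_m=-\beta_m .\tag{8}$$

They show that κ and ∂_kκ are independent when M ≥ 2. In the general sector, κ, ∂_kκ and ∂_βκ are independent when M ≥ 3.

By (5), k_ε < k₊ and k_ε → k₊ as R → 0. So for each β, the function k_ε is nonconstant and analytic in R. On a dense set of R we therefore have ∂_Rk_ε ≠ 0 with k_ε non-exceptional.

For N = 3, apply Proposition 7 with s = (β,R). For (4,π) use the even sector, and for (5,0) use the odd sector. In these two cases M = 2 and we take s = R. This proves (b).

### Part (c)

For N ≤ 4 use the general sector and s = (k,β). For (5,0) and (6,π) use the even sector, and for (7,0) use the odd sector. In these three cases M = 3 and we take s = k. In all cases t = R.

For N ≤ 3, hypothesis 3 follows from (8).

For N ≥ 4, put y_m = β_m/k₊ and define a linear functional L on ℝ^M as follows.

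- If N = 4, L is the third divided difference at the four nodes y_m.
- If N = 5, 6 or 7, L is the second divided difference at the three nodes y_m², m ∈ ℳ.

The relevant vectors in (8) span the kernel of L. Hence hypothesis 3 is equivalent to

$$\partial_R\,L\big((\kappa_m\varphi_m)_{m\in\mathcal M}\big)\ne0.\tag{9}$$

**Lemma 9.** In each of these four cases, with β fixed, (9) holds at some point with k ∈ I_N(β) and R < R₀.

*Proof.* **Step 1: expansion at threshold.** Normalize the eigenfunction by ⟨f,f₀⟩ = ν. By (3) and Lemma 4, f and 2qλ are analytic in (q,R) near q = 0, with values f₀ and ν at q = 0.

The part of G that is odd in z is

$$\frac12\sum_{n\in\mathcal O}e^{i\beta_nx}\frac{\sin\kappa_nz}{\kappa_n}.$$

For |y| < 1 put κ(y) = k₊(1−y²)^{1/2}, and

$$e_y=e^{ik_+yx}\cos(\kappa(y)z),\qquad o_y=e^{ik_+yx}\frac{\sin(\kappa(y)z)}{\kappa(y)},\qquad A(y)=\langle f_0,e_y\rangle .$$

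Take the z-odd part of the equation νf₀ + 2qBf = 2qλf. Since f₀ is even in z,

$$f_{\rm odd}=\frac q\nu\sum_{n\in\mathcal O}A(y_n)\,o_{y_n}+O(q^2).$$

For small R we have A(y_m) ≠ 0 for m ∈ ℳ, as the expansions in Step 3 show. Therefore

$$\kappa_m\varphi_m=q\,(1-y_m^2)\,Y(y_m)+O(q^2),\qquad Y(y)=\frac{k_+^2\sum_{n\in\mathcal O}A(y_n)\langle o_{y_n},o_y\rangle}{\nu A(y)} .\tag{10}$$

By analyticity, this expansion may be differentiated in R. It suffices to show that L((1−y²)Y) is not constant in R.

**Step 2: Bessel expansion.** Put w = (k₊R/2)² and

$$\nu_j=\int_{\mathbb D_R}J_j(k_+|r|)^2\,dr=\frac{\pi R^2w^j}{j!\,(j+1)!}\,(1+O(w)).$$

Let T_j and U_j be the Chebyshev polynomials, and let ψ be the polar angle. The Jacobi–Anger formula gives

$$e_y=J_0+2\sum_{j\ge1}i^jJ_j\,T_j(y)\cos j\psi,\qquad o_y=\frac2{k_+}\sum_{j\ge1}i^{j-1}J_j\,U_{j-1}(y)\sin j\psi,$$

where the Bessel functions are evaluated at k₊|r|. By orthogonality,

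$$\langle e_{y'},e_y\rangle=\nu_0+2\sum_{j\ge1}\nu_jT_j(y')T_j(y),\tag{11}$$

$$Y(y)=\frac1{A(y)}\sum_{j\ge1}\frac{2\nu_j}{\nu}\,W_j\,U_{j-1}(y),\qquad W_j=\sum_{n\in\mathcal O}A(y_n)U_{j-1}(y_n).\tag{12}$$

The function f₀ is a linear combination of e_{±1} = exp(±ik₊x), so (11) determines A. Multiplying A by a constant does not change Y, and we use this freedom below. Put

$$S_j=\sum_{n\in\mathcal O}y_n^j.$$

The symbol C(w) denotes any quantity independent of y.

**Step 3: the three sectors.**

*Case N = 4.* Here 𝒪 = {−2,−1,0,1}, k₊ = β + 4π, f₀ = e₁ and ν = πR². We may take A = 1 + wy + O(w²). Then

$$\frac{2\nu_1}\nu\sim w,\qquad \frac{2\nu_2}\nu\sim\frac{w^2}6,\qquad W_1\to4,\qquad W_2\to2S_1 .$$

By (12),

$$Y=C(w)+g\,w^2y+O(w^3),\qquad g=-4+\tfrac23S_1 .$$

Since |S₁| < 4, we have g < 0.

*Cases N = 5, 6.* Here ν ∼ 2πR², and we may take A = 1 + (w²/6)(2y²−1) + O(w³). By symmetry, W_j = 0 for even j. Also

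$$\frac{2\nu_1}\nu\sim\frac w2,\qquad \frac{2\nu_3}\nu\sim\frac{w^3}{144},\qquad W_1\to N,\qquad W_3\to4S_2-N .$$

Hence

$$Y=C(w)+g\,w^3y^2+O(w^4),\qquad g=-\frac N6+\frac{4S_2-N}{36}=\frac{4S_2-7N}{36}.$$

Since S₂ < N, we have g < 0.

*Case N = 7.* Here ν ∼ 2πR²w, and we may take A = y[1 + (w²/72)(4y²−3) + O(w³)]. Now W_j = 0 for odd j, and

$$\frac{2\nu_2}\nu\sim\frac w{12},\qquad \frac{2\nu_4}\nu\sim\frac{w^3}{2880},\qquad W_2\to2S_2,\qquad W_4\to8S_4-4S_2 .$$

Using U₁ = 2y and U₃ = 8y³ − 4y, we get

$$Y=C(w)+g\,w^3y^2+O(w^4),\qquad g=-\frac{S_2}{54}+\frac{8S_4-4S_2}{360}=\frac{3S_4-4S_2}{135}.$$

Since 0 < S₄ < S₂, we have g < 0.

In every case L annihilates 1 − y². It follows that

$$L\big((1-y^2)Y\big)=-g\,w^d+O(w^{d+1}),$$

with d = 2 for N = 4 and d = 3 otherwise. This is not constant in R, which proves the lemma. ∎

We now finish part (c). Fix β. Let 𝒱 be the component of {(k,R) : (k,β,R,R,0) ∈ 𝒰} that contains I_N(β)×(0,R₀). By the second statement of Lemma 5, for each R < 1/2 it contains (k,R) for all k close enough to k₊.

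On 𝒱 consider the function

$$\prod_{m\in\mathcal M}|c_m|^2\quad(N\le3),\qquad \prod_{m\in\mathcal M}|c_m|^2\cdot L\big((\kappa_m\partial_R\varphi_m)_m\big)\quad(N\ge4).$$

It is analytic on 𝒱, and by Lemmas 5 and 9 it is not identically zero. So it is nonzero on a dense open set. By Lemma 8, all three hypotheses of Proposition 7 hold on a dense subset of 𝒱. This proves (c).

The statements about active channels in both theorems follow from Lemma 3. ∎

## 7. Remarks

**The Diophantine obstruction.** For point scatterers all the φ_m vanish, and (2) forces the κ_m to be commensurable, as in [1]. In Theorem 1(b) the distinct κ_m are rationally independent. The obstruction therefore does not survive for cylinders of finite size, even when they are thin and arbitrarily close to circular.

**What is not proved.** The separations h_j come from Kronecker's theorem, and we give no bound on the smallest one. We also do not prove that Theorem 2(c) is optimal, although it reaches the limit suggested by counting parameters. Lemma 3 imposes M + 1 real equations. Circular arrays have five parameters (k,β,h,R,ε), or four when β ∈ {0,π}. This count allows N ≤ 4 for 0 < β < π, N ≤ 6 for β = π, and N ≤ 7 for β = 0.
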